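\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1}: }{\hfill$\square$\medskip}
\begin{document}
\title{\bf Coupled complex short pulse equations with mixed signs: breathers, rogue waves of every order, and exact regularity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct multi-breathers and rogue waves of every order, in Pfaffian form, for the complex short pulse equation with any number of focusing and defocusing components. Such solutions may be singular or multivalued. We prove that those with given spectral points are all nonsingular, or all smooth, if and only if an interpolation problem of Stieltjes type is solvable. For the coupled focusing-defocusing equation this gives a closed answer. On a plane wave that carries rogue waves, with amplitudes $a_1,a_2$ and wavenumbers $-1/\omega_1,-1/\omega_2$, a singular rogue wave of some order occurs exactly when $0<\omega_2^2-\omega_1^2<(a_1+a_2)^2$. The first singular order can be arbitrarily high. We also classify the first-order rogue wave as smooth, cuspon, loop or singular on every background.
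\end{abstract}

\section{Introduction}
Optical pulses of only a few cycles lie outside the range of the nonlinear Schr\"odinger (NLS) equation. They are modelled by the short pulse equation \cite{SW} and by its complex and coupled versions \cite{Feng,FLZ}. We consider the $M$-component complex short pulse (CSP) equation
\begin{equation}\label{csp}
q_{j,xt}+q_j+\tfrac12(Iq_{j,x})_x=0,\qquad I=\sum_{k=1}^M\sigma_k|q_k|^2,\qquad \sigma_k=\pm1 .
\end{equation}
Its bright solitons are given by Pfaffians \cite{Mat,Feng}. For the scalar focusing equation, multi-breathers and higher-order rogue waves were found in \cite{LFZ,FMZ}. For two components of equal sign, Feng and Ling \cite{FL} developed the Darboux transformation, including its higher-order form, and related rogue waves to modulational instability.

The mixed case $M=2$, $\sigma_1=-\sigma_2=1$ was studied by Yang and Zhu \cite{YZ}. Besides solitons, they obtained one breather and the first-order rogue wave. They divided the latter into smooth, cuspon and loop types when the two wavenumbers coincide, in which case the components are proportional.

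The main difficulty at higher order is regularity. For the focusing NLS equation the denominator of a rogue wave is a positive Gram determinant \cite{OY}. For Eq.~\eqref{csp} with mixed signs it is a Pfaffian that can vanish, and the hodograph transformation can also fold. We know of no earlier necessary and sufficient conditions that exclude these two events for the higher-order solutions of the mixed equation.

In this paper we obtain such conditions. Section 2 gives one formula for breathers, rogue waves and their superpositions, for all $M$ and all signs. Section 3 gives the exact criteria, and determines the backgrounds on which all these solutions are regular. Section 4 treats the equation of \cite{YZ} and proves the dichotomy stated in the abstract.

The construction adapts known tools: rational Baker functions and residue identities \cite{EKK,DKMM}, and the Pfaffian form of iterated Moutard transformations \cite{AN}. Related Pfaffians describe dark solitons of the coupled complex mKdV equation \cite{LLF}. The new step is to show that a degenerate solution exists precisely when a polynomial that is nonnegative on a half-line satisfies certain linear conditions. The classical duality of moment problems \cite{KN} then applies.

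\section{Pfaffian solutions on a plane wave}
\subsection{Hodograph transformation and the solution formula}
Suppose that $q_j(y,s)$ and a real function $x(y,s)$ satisfy
\begin{equation}\label{cd}
q_{j,ys}=\rho q_j,\qquad x_y=\rho,\qquad x_s=-\tfrac12 I ,
\end{equation}
and put $t=-s$. Then $\partial_y=\rho\partial_x$ and $\partial_s=-\partial_t-\frac12I\partial_x$, so Eq.~\eqref{csp} holds wherever $\rho\ne0$.

Fix $a_j>0$ and real $\omega_j\neq0$, and set $A=\sum\sigma_ja_j^2$ and $E(p)=e^{ps+y/p}$. The plane wave $q_j=a_jE(i\omega_j)$, $x=y-As/2$ solves \eqref{cd}. We attach to it the rational function
\begin{equation}\label{R}
R(w)=w-\sum_j\frac{\sigma_ja_j^2\,w}{w-\omega_j^2},\qquad
R'(w)=1+\sum_j\frac{\sigma_ja_j^2\omega_j^2}{(w-\omega_j^2)^2}.
\end{equation}
Throughout, $w=-p^2$, $\HH$ is the open upper half-plane, and $u^*(z)=\overline{u(\bar z)}$. The symbol $\Res_X$ denotes the sum of the residues in a set $X$.

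A solution is specified by the following data.
\begin{itemize}
\item A polynomial $D(w)=\prod_{\nu=1}^n(w-w_\nu)$ with all $w_\nu\in\HH$. Repeated zeros are allowed. For each distinct zero we fix one $p_\nu$ with $p_\nu^2=-w_\nu$. These points form a set $S_+$, and $S=S_+\cup\overline{S_+}$. Note that $S\cap(-S)=\emptyset$.
\item A holomorphic function $\Gamma(p)$ without zeros near $S_+$. It carries the free parameters.
\end{itemize}
Let $W_+$ be the space of linear functionals on holomorphic germs at $S_+$ that vanish on all multiples of $D$ and on $R^k/\Gamma$ for all $k\geq0$. Let $W$ be the direct sum of $W_+$ and the space of conjugate functionals $\bar\ell(u)=\overline{\ell(u^*)}$. Choose a basis $\ell_1,\dots,\ell_{2L}$ of $W$. With $K(p,p')=(p-p')/(p+p')$, define
\begin{align}
f&=\Pf\Omega,\qquad \Omega_{il}=(\ell_i\otimes\ell_l)\big[K(p,p')E(p)E(p')\big],\label{f}\\
g(k)&=\Pf\Big((\ell_i\otimes\ell_l)\big[K(p,p')K(k,p)K(k,p')E(p)E(p')\big]\Big).\notag
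\end{align}
Here $\ell_i$ acts on $p$ and $\ell_l$ on $p'$. If $W=0$, then $f=g=1$.

\begin{theorem}\label{T1}
For every real $y$, the function $f(y,\cdot)$ is not identically zero. Where $f\ne0$, the functions
\begin{equation}\label{sol}
q_j=a_jE(i\omega_j)\frac{g(i\omega_j)}{f},\qquad x=y-\frac A2s-2(\ln f)_s
\end{equation}
solve \eqref{cd}, with $x$ real and
\begin{equation}\label{rhoI}
\rho=1-2(\ln f)_{ys},\qquad I=A+4(\ln f)_{ss}.
\end{equation}
\end{theorem}

We call the solution \emph{nonsingular} if $f$ has no zero in $\RR^2$, and \emph{smooth} if in addition $\rho>0$ everywhere. A zero $(y_0,s_0)$ of $f$ is never removable, because \eqref{rhoI} gives $I(y_0,s)\to-\infty$ as $s\to s_0$.

For the proof, fix real $(y,s)$. Let $\mathcal M$ consist of the functions $\Phi=Er$, with $r$ rational and without poles outside $(-S)\cup\{0,\infty\}$, such that
\begin{equation}\label{M}
\ell(\Phi)=0\ \ (\ell\in W),\qquad \lambda_\Phi\in W,\quad\text{where }\ \lambda_\Phi(u)=\Res_S\,\Phi(-p)u(p)\frac{dp}p .
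\end{equation}
These conditions on $\Phi$ do not involve $(y,s)$, so they are preserved by $\partial_y$ and $\partial_s$. They are also preserved by $\Phi\mapsto\Phi^*$. Since $W_+$ is invariant under $\ell\mapsto\ell(R\,\cdot)$, we have
\begin{equation}\label{bil}
\Res_{S_+}R^k\,\Phi_1(p)\Phi_2(-p)\frac{dp}p=0\qquad(\Phi_1,\Phi_2\in\mathcal M,\ k\ge0).
\end{equation}
The same holds on $\overline{S_+}$, and on $-S$ by the substitution $p\mapsto-p$. For $m=0,1$, let $\mathcal M_m\subset\mathcal M$ be defined by $r=O(p^{m+1})$ at $0$ and $r=O(p^m)$ at $\infty$.

\begin{lemma}\label{L1}
(i) $\mathcal M_0\neq0$ if and only if $f=0$.

(ii) Let $f\ne0$. The elements of $\mathcal M$ with $r$ finite at $0$ and $\infty$ are the multiples of $\Psi=E\chi$, where $\chi=g/f$. Moreover $\chi=\chi^*$, $\chi(0)=1$, and $\chi=1-2(\ln f)_s/p+O(p^{-2})$ at $\infty$.

(iii) Let $f\ne0$ and $\rho=1-2(\ln f)_{ys}$. Then $\Psi_{ys}=\rho\Psi$. The space $\mathcal M_1$ is zero if $\rho\ne0$ and is spanned by $\Psi_s$ if $\rho=0$.
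\end{lemma}
\begin{pf}
Put $\psi_i=\ell_i(E)$ and $b_i(k)=\ell_i(K(k,\cdot)E)$. Cauchy's formula gives $\lambda_{Eb_i}=2\ell_i$. Hence the elements of $\mathcal M$ with $r$ finite at $0$ and $\infty$ are exactly those with
\[
r=c_0+c^Tb,\qquad c_0\psi+\Omega c=0 .
\]
They satisfy $r(\infty)=c_0+c^T\psi$ and $r(0)=c_0-c^T\psi$.

If $f=0$, the skew matrix $\Omega$ of even order has a kernel of dimension at least two. The kernel contains $c\ne0$ with $c^T\psi=0$, and $c_0=0$ then gives a nonzero element of $\mathcal M_0$.

If $f\ne0$, then $c=-c_0\Omega^{-1}\psi$ and $c^T\psi=0$. Thus $r=c_0\chi$ with $\chi=1-b^T\Omega^{-1}\psi$ and $\chi(0)=\chi(\infty)=1$. This proves (i), and $\chi=\chi^*$ follows from uniqueness. The identity
\[
K(p,p')K(k,p)K(k,p')=K(p,p')+K(k,p)-K(k,p')
\]
gives $g=\Pf(\Omega+b\psi^T-\psi b^T)=f\chi$. Also $\Omega_s=\psi_s\psi^T-\psi\psi_s^T$, so $(\ln f)_s=-\psi_s^T\Omega^{-1}\psi$. Since $b(k)=\psi-2\psi_s/k+O(k^{-2})$, we obtain (ii).

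The function $\Psi_{ys}/E=\chi+p\chi_y+\chi_s/p+\chi_{ys}$ is finite at $0$ and equals $\rho$ at $\infty$. So $\Psi_{ys}=\rho\Psi$ by (ii). Evaluating this equation at $p=0$ shows that
\[
\Psi_s/E=p\chi+\chi_s=\rho p+O(p^2)\qquad(p\to0).
\]
If $\Phi\in\mathcal M_1$, subtracting a suitable multiple of $\Psi_s$ leaves an element of $\mathcal M_0=0$. This proves (iii).
\end{pf}

\begin{pf}[Proof of Theorem \ref{T1}]
We have $q_j=a_j\Psi(i\omega_j)$. By Lemma \ref{L1}, $x$ is real and the first two equations of \eqref{cd} hold. Consider the rational differential
\[
(\Psi_{ss}+R\Psi)(p)\,\Psi(-p)\,\frac{dp}p .
\]
It is regular at $0$, and its residues on $\pm S$ sum to zero by \eqref{bil}. The $j$th term of $R$ contributes the residue $-\frac12\sigma_j|q_j|^2$ at each of $\pm i\omega_j$. At infinity the coefficient of $dp/p$ tends to $-A-4(\ln f)_{ss}$. The residue theorem gives the formula for $I$, and hence $x_s=-I/2$.

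It remains to show that $f(y,\cdot)\not\equiv0$. By Schur's identity $\Pf(K(p_i,p_l))=\prod_{i<l}K(p_i,p_l)$,
\begin{equation}\label{schur}
f=(\ell_1\otimes\dots\otimes\ell_{2L})\Big[\prod_{i<l}K(p_i,p_l)\prod_iE(p_i)\Big].
\end{equation}
Thus $f$ is a fixed linear form evaluated on the exterior product $\xi(s)$ of the functionals $\ell_i(E\,\cdot)$. This product solves a finite linear system $\xi_s=B\xi$, where $B$ is induced by multiplication by $p$.

Along a generic ray $s\to\infty$ in $\mathbb C$ one exponential dominates, so a scalar multiple of $\xi(s)$ tends to an eigenvector of $B$. The limit is decomposable, and so represents a space of functionals that is invariant under multiplication by $p$. Such a space is spanned by consecutive derivatives, starting from order zero, at points of $S$. On it the linear form equals a confluent Vandermonde determinant divided by $\prod_{i<l}(p_i+p_l)$, which is not zero. Hence the entire function $f(y,\cdot)$ does not vanish identically.
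\end{pf}

\subsection{Breather and rogue wave solutions}
Take $D=(w-w_1)(w-w_2)$ with $w_1\ne w_2$ and $R(w_1)=R(w_2)$. Then $W_+$ is spanned by $u\mapsto(\Gamma u)(p_1)-(\Gamma u)(p_2)$, and \eqref{sol} is a \emph{single breather}. A translation by $(y,s)$ multiplies $\Gamma(p_1)/\Gamma(p_2)$ by $\exp[(p_1-p_2)(s-y/(p_1p_2))]$. Since $p_1p_2\notin\RR$, all choices of $\Gamma$ give translates of one solution, up to constant phases.

Next let $w_0\in\HH$ be a simple zero of $R'$, and take $D=(w-w_0)^{2N}$. Define a local coordinate $\epsilon$ by $R=R(w_0)+\epsilon^2$. Then $W_+$ has the basis
\begin{equation}\label{rw}
\ell_i(u)=\text{the coefficient of }\epsilon^{2i-1}\text{ in }\Gamma u,\qquad i=1,\dots,N .
\end{equation}
Even factors of $\Gamma$ do not change $W_+$, so we may take $\Gamma=\exp\sum_{k=1}^Nc_k\epsilon^{2k-1}$ with arbitrary complex $c_k$. This is the \emph{rogue wave of order $N$}.

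To see that it is localized, put $Z=s+y/w_0$, so that $E(p)=E(p_0)\exp(p_\epsilon(0)Z\epsilon+O(\epsilon^2))$. In \eqref{schur} the highest degree in $(y,s)$ comes from the linear terms of the exponents and the lowest term of the Schur product. That term is a nonzero multiple of two Vandermonde determinants. Hence $f/|E(p_0)|^2$ is a polynomial whose leading part is a nonzero multiple of
\[
\big|\det\big(Z^{2i-l}/(2i-l)!\big)_{i,l=1}^N\big|^2=C_N|Z|^{N(N+1)},\qquad C_N>0 .
\]
The leading part for $g(i\omega_j)$ differs by the factor $[K(i\omega_j,p_0)K(i\omega_j,\bar p_0)]^N$, which has modulus one. So $q_j/E(i\omega_j)$ is rational, and $|q_j|\to a_j$ as $y^2+s^2\to\infty$.

Products of these polynomials $D$, with different values of $R$, give multi-breathers and their superpositions with rogue waves. Theorem \ref{T1} also covers multiple zeros of $R'$.

\medskip\noindent\textbf{Remark 1}: Linearize \eqref{cd} about the plane wave, with perturbations proportional to $e^{i\delta(y+ws)}$. Eliminating the perturbations of $q_j$ and $\bar q_j$ gives
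\[
1+\sum_j\frac{\sigma_ja_j^2\omega_j^2}{(w-\omega_j^2)^2-\delta^2\omega_j^2w^2}=0 .
\]
At $\delta=0$ this is $R'(w)=0$. Thus a zero of $R'$ in $\HH$ expresses baseband modulational instability in the sense of \cite{Bar}.

\section{Nonsingular and smooth solutions}
\subsection{A necessary and sufficient condition}
Let $\mathcal F(D)$ be the family of all solutions \eqref{sol} that belong to $D$ or to a monic divisor of $D$, with arbitrary $\Gamma$. For a simple zero $w_0$ of $R'$, the family $\mathcal F((w-w_0)^{2N})$ consists of the plane wave and the rogue waves of order at most $N$.

Let $\mathcal P_0$ be the class of functions that are holomorphic on $\mathbb C\setminus[0,\infty)$, are real on $(-\infty,0)$, and map $\HH$ into $\HH$. Let $\mathcal P_1$ consist of those that are positive on $(-\infty,0)$. We use the Nevanlinna and Stieltjes representations \cite[Appendix]{KN}:
\begin{align}
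h\in\mathcal P_0:&\quad h(w)=\alpha+\beta w+\int\Big(\frac1{\tau-w}-\frac\tau{1+\tau^2}\Big)d\mu(\tau),\label{P0}\\
h\in\mathcal P_1:&\quad h(w)=\beta+\int\frac{d\mu(\tau)}{\tau-w}.\label{P1}
\end{align}
Here $\alpha\in\RR$, $\beta\geq0$, and $\mu$ is a positive measure on $[0,\infty)$. The function $h$ is rational exactly when $\mu$ has finite support. We write $u\equiv v\pmod D$ if $(u-v)/D$ is holomorphic at the zeros of $D$.

\begin{theorem}\label{T2}
Let $m=0$ or $m=1$. The following are equivalent.
\begin{itemize}
\item[(a)] Every solution in $\mathcal F(D)$ is nonsingular (if $m=0$), or smooth (if $m=1$).
\item[(b)] For some complex polynomial $G$, the linear form on real polynomials
\[
\Lambda(Q)=2\Re\,\Res_{\HH}\frac{w^mG(R(w))\,Q(w)}{D(w)D^*(w)}\,dw
\]
has positive definite Hankel matrices $(\Lambda(w^{i+l}))$ and $(\Lambda(w^{i+l+1}))$, $0\le i,l<n$.
\item[(c)] There are a nonrational $h\in\mathcal P_m$ and a polynomial $G$ with $h\equiv w^mG(R)\pmod D$.
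\end{itemize}
When they hold, $q_j$ and $x-y+As/2$ are bounded on $\RR^2$, uniformly over $\mathcal F(D)$. For $m=1$, every member of $\mathcal F(D)$ is then a single-valued real-analytic solution of \eqref{csp} on the whole $(x,t)$-plane.
\end{theorem}

One can reduce $G(\zeta)$ modulo $\prod(\zeta-R(w_\nu))$, so (b) is a finite linear matrix inequality. The criteria do not depend on the choice of the square roots $p_\nu$.

Let $\mathcal C$ be the cone of real polynomials of degree less than $2n$ that are nonnegative on $[0,\infty)$. Each $Q\in\mathcal C$ can be written as
\begin{equation}\label{fac}
Q(-p^2)=P(p)P(-p),\qquad P\text{ real},\quad \deg P=\deg Q .
\end{equation}
Indeed, a factor $w+c$ with $c\ge0$ corresponds to $p+\sqrt c$. A conjugate pair of zeros, or a double positive zero, corresponds to $(p+z)(p+\bar z)$ for a suitable $z$. Splitting $P$ into even and odd parts gives $Q=P_0(w)^2+wP_1(w)^2$ with $\deg P_0,\deg P_1<n$. Put
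\[
\mathcal K_m=\Big\{Q\in\mathcal C:\ \Res_\HH\frac{w^mR^kQ}{DD^*}\,dw=0\ \text{ for all }k\geq0\Big\}.
\]

\begin{lemma}\label{L2}
$\mathcal K_m\ne\{0\}$ if and only if $\mathcal M_m\neq0$ at some real point for some solution in $\mathcal F(D)$.
\end{lemma}
\begin{pf}
If $\mathcal M_m\ne0$, it contains $Er\neq0$ with $r=r^*$. By \eqref{M}, $r(-p)DD^*$ is holomorphic on $S$. The orders at $0$ and $\infty$ then give
\begin{equation}\label{sq}
r(p)r(-p)=\frac{w^{m+1}Q(w)}{D(w)D^*(w)},\qquad\deg Q<2n .
\end{equation}
For $w>0$ the left side is $|r(p)|^2$, so $Q\in\mathcal C$. Since $dp/p=dw/(2w)$, \eqref{bil} shows that $Q\in\mathcal K_m$.

Conversely, let $0\ne Q\in\mathcal K_m$. Write $Q/(DD^*)=Q_1/(D_1D_1^*)$ in lowest terms, with $D_1$ a monic divisor of $D$, and factor $Q_1$ as in \eqref{fac}. Put
\[
r(p)=\frac{p^{m+1}P(p)}{\prod(p+p_\nu)(p+\bar p_\nu)},
\]
where the product runs over the zeros of $D_1$ with multiplicity. Then \eqref{sq} holds, and $r$ has the orders at $0$ and $\infty$ required for $\mathcal M_m$. By coprimality, $r$ has no zero on the set $S_+$ of $D_1$. We may therefore take the solution with data $D_1$ and $\Gamma=1/r$.

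At $y=s=0$ we have $E=1$. Every $\ell\in W_+$ vanishes on $r=1/\Gamma$. The part of $\lambda_r$ supported on $S_+$ vanishes on multiples of $D_1$. It also vanishes on $R^k/\Gamma=R^kr$, because $Q\in\mathcal K_m$, and so it lies in $W_+$. The conditions on $\overline{S_+}$ follow from $r=r^*$. Hence $r\in\mathcal M_m$.
\end{pf}

\begin{lemma}\label{L3}
Let $u$ be holomorphic on $\HH$ and omit $(-\infty,0]$. Suppose that $u$ extends continuously to $(-\infty,0)$ with $u\le0$ there. Then $i\sqrt u$ extends to an element of $\mathcal P_0$. If $u$ is congruent modulo $D$ to a polynomial in $R$, then so is $i\sqrt u$.
\end{lemma}
\begin{pf}
With the principal root, $i\sqrt u$ maps $\HH$ into $\HH$, and its imaginary part tends to zero on $(-\infty,0)$. Schwarz reflection gives the first claim. If $u\equiv G(R)$, take a Hermite interpolation polynomial of $i\sqrt G$ at the points $R(w_\nu)$.
\end{pf}

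\begin{pf}[Proof of Theorem \ref{T2}]
Write $Y=Q/(DD^*)$. Steps 1--3 show that (b) and (c) are equivalent to $\mathcal K_m=\{0\}$.

\emph{Step 1.} Suppose $\mathcal K_m=\{0\}$. The subspace defined by the residue conditions misses the compact convex set $\{Q\in\mathcal C:\int_0^1Q=1\}$. So some linear form vanishes on this subspace and is positive on $\mathcal C\setminus\{0\}$. It is a combination of real and imaginary parts of the residue conditions, and hence has the form $\Lambda$. Since $Q=P_0^2+wP_1^2$, positivity on $\mathcal C\setminus\{0\}$ is equivalent to positive definiteness of the two Hankel matrices. Thus (b) holds.

\emph{Step 2.} Assume (b). The dual cone of $\mathcal C$ is the closure of the convex cone generated by evaluations at points $\tau\geq0$. Its interior points are therefore finite positive combinations of such evaluations. Apply this to $\Lambda-\delta\int_0^1$ with small $\delta>0$. We obtain $\Lambda(Q)=\int Y\,d\mu$ for $\deg Q<2n$, where $\mu$ is a finite positive measure on $[0,\infty)$ with infinite support.

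Let $h=\int(\tau-w)^{-1}d\mu(\tau)$, a nonrational element of $\mathcal P_1\subset\mathcal P_0$. The residue theorem gives
\begin{equation}\label{cauchy}
2\Re\,\Res_\HH\frac{Y(w)}{\tau-w}\,dw=Y(\tau)\qquad(\tau\in\RR).
\end{equation}
Hence $\Re\Res_\HH(h-w^mG(R))Y\,dw=0$ for all real $Q$ of degree less than $2n$. As $Q$ varies, $Y$ has every principal part in $\HH$ allowed by $D$. This proves (c).

\emph{Step 3.} Assume (c), and let $Q\in\mathcal K_m$. Then $\Res_\HH hY\,dw=0$. If $m=0$, the condition with $k=0$ says that the total residue of $Y$ vanishes, so $Y=O(w^{-2})$. In both cases \eqref{P0}, \eqref{P1} and \eqref{cauchy} give
\begin{equation}\label{pos}
0=2\Re\,\Res_\HH hY\,dw=\beta\lim_{w\to+\infty}w^{2-m}Y(w)+\int Y\,d\mu .
\end{equation}
Both terms are nonnegative and $\mu$ has infinite support. So $Q=0$.

\emph{Step 4.} For $m=0$, Lemmas \ref{L1} and \ref{L2} show that (a) is equivalent to $\mathcal K_0=\{0\}$. Assume this. For a solution in $\mathcal F(D)$ write
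\[
\chi=\frac{P(p)}{\prod_{\nu=1}^n(p+p_\nu)(p+\bar p_\nu)},\qquad U(w)=P(p)P(-p).
\]
Both $P$ and $U$ are monic of degree $2n$. Moreover $U(0)=|D(0)|^2$, $U\geq0$ on $[0,\infty)$, and $\Res_\HH R^kU(wDD^*)^{-1}dw=0$ by \eqref{bil}. If these polynomials $U$ formed an unbounded set, a limit of $U/\|U\|$ would equal $wQ$ with $0\neq Q\in\mathcal K_0$. So they are bounded, and hence so are the zeros and coefficients of $P$. This bounds $q_j$ and $(\ln f)_s$.

\emph{Step 5.} Let $m=1$. By Lemmas \ref{L1} and \ref{L2}, (a) implies $\mathcal K_1=\{0\}$. Conversely, let $h$ be as in (c). On $\HH$ we have $|\arg h-\arg w|<\pi$, and $h/w<0$ on $(-\infty,0)$. By Lemma \ref{L3}, the nonrational function $i\sqrt{h/w}$ satisfies (c) with $m=0$. So $f$ has no real zero. Then $\mathcal K_1=\{0\}$ shows that $\rho$ has none either.

By Step 4, $x-y$ is bounded for fixed $s$. Therefore $\rho>0$, and $y\mapsto x$ maps $\RR$ onto $\RR$. Thus $(y,s)\mapsto(x,t)$ is an analytic diffeomorphism of the plane.
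\end{pf}

\subsection{Smooth, cuspon, loop and singular waves}
Taking $G$ constant gives explicit conditions. For $n\geq2$ put
\[
\Theta=\sum_{\nu=1}^n\arg w_\nu,\qquad \Pi=\Big(\sum_{\nu=1}^n\Im w_\nu\Big)\Big(\sum_{\nu=1}^n\frac{\Im w_\nu}{|w_\nu|^2}\Big),\qquad 0<\arg w_\nu<\pi .
\]

\begin{corollary}\label{C1}
All solutions in $\mathcal F(D)$ are nonsingular if $\Theta<\pi$. They are smooth if $\Theta<\pi/2$ and $\Pi<1$. For a single breather or a first-order rogue wave, these conditions are also necessary.
\end{corollary}
\begin{pf}
Consider the space of functions $u=P/D$, with $P$ complex and $\deg P<n$. Give it the inner product $\langle u,v\rangle=\pi^{-1}\int_\RR u\bar v\,dw=2i\Res_\HH uv^*dw$. The operator $Tu=wu-\lim_{w\to\infty}wu$ has characteristic polynomial $D$, and
\[
\langle T^ku,u\rangle=2i\Res_\HH w^kuu^*\,dw .
\]
Write $\Im X=(X-X^\dagger)/2i$ for operators. Condition (b) with $G=e^{i\gamma}$ becomes
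\begin{equation}\label{op}
\Im(e^{i\gamma}T^m)>0,\qquad \Im(e^{i\gamma}T^{m+1})>0 .
\end{equation}
Since $\Im\langle Tu,u\rangle=|\lim wu|^2$, we have $T=H+i\mathbf e\mathbf e^\dagger$ with $H$ Hermitian.

For real $\tau$, the determinant $\det(\tau-H-z\mathbf e\mathbf e^\dagger)$ is affine in $z$, has real coefficients, and equals $D(\tau)$ at $z=i$. At $z=\cot\gamma$, with $0<\gamma<\pi$, it therefore vanishes exactly when $\sin(\gamma+\theta(\tau))=0$. Here $\theta(\tau)=\sum\arg(w_\nu-\tau)$ increases from $0$ to $n\pi$, and $\theta(0)=\Theta$. So, for such $\gamma$, we have $\Im(e^{i\gamma}T)>0$ if and only if $\gamma+\Theta<\pi$. Hence \eqref{op} with $m=0$ is solvable exactly when $\Theta<\pi$.

For $m=1$ put $\mathbf v=(T^\dagger)^{-1}\mathbf e$. The traces of $\Im T=\mathbf e\mathbf e^\dagger$ and $\Im(-T^{-1})=\mathbf v\mathbf v^\dagger$ give $|\mathbf e|^2|\mathbf v|^2=\Pi$. The identity $\det T/\det T^\dagger=1+2i\mathbf e^\dagger\mathbf v$ gives $\mathbf e^\dagger\mathbf v=e^{i\Theta}\sin\Theta$. From $T^2=(T^\dagger+2i\mathbf e\mathbf e^\dagger)T$ we find
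\[
(T^\dagger)^{-1}\Im(e^{i\gamma}T^2)\,T^{-1}=\sin\gamma+e^{i\gamma}\mathbf v\mathbf e^\dagger+e^{-i\gamma}\mathbf e\mathbf v^\dagger .
\]
On a two-dimensional subspace containing $\mathbf e$ and $\mathbf v$, this operator has trace $2\cos\Theta\sin(\gamma+\Theta)$ and determinant $\sin^2(\gamma+\Theta)-\Pi$. On the orthogonal complement it equals $\sin\gamma$. If $\Theta<\pi/2$ and $\Pi<1$, then $\gamma=\pi/2-\Theta$ solves \eqref{op}.

For a single breather or a first-order rogue wave, $R$ is constant modulo $D$, so only constant $G$ need be considered. Also, all nontrivial members of $\mathcal F(D)$ are translates of one another. Thus nonsingularity implies $\Theta<\pi$. Smoothness implies in addition \eqref{op} with $m=1$. Then $0<\Im(e^{i\gamma}\mathbf v^\dagger T\mathbf v)=\sin\Theta\sin(\gamma+\Theta)$, and the trace and determinant above give $\cos\Theta>0$ and $\Pi<1$.
\end{pf}

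In particular, with $\varphi=\arg w_0$, every rogue wave of order at most $N$ is
\begin{equation}\label{univ}
\text{nonsingular if }\ \varphi<\frac{\pi}{2N},\qquad\text{smooth if }\ \varphi<\arcsin\frac1{2N}.
\end{equation}
For $N=1$, \eqref{f} and \eqref{rw} give, after a translation and up to a constant factor,
\[
f=|E(p_0)|^2\big(|Z|^2+c\big),\qquad Z=s+\frac y{w_0},\qquad c=\frac{\Re w_0}{(\Im w_0)^2}.
\]
If $c>0$, write $Z=\sqrt{c\eta}\,e^{i\vartheta}$ with $\eta\ge0$. Then
\[
\rho=1-\frac{4\sin^2\varphi}{\cos\varphi}\cdot\frac{\cos\varphi-\eta\cos(2\vartheta+\varphi)}{(1+\eta)^2}.
\]
The value at $Z=0$ is $1-4\sin^2\varphi$, and it is the unique minimum when $\varphi\le\pi/3$. For all $M$, signs and wavenumbers, the first-order rogue wave is therefore of one of four types:
\begin{itemize}
\item smooth, when $0<\varphi<\pi/6$;
\item a cuspon ($\rho\geq0$ with one zero), when $\varphi=\pi/6$;
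\item a loop ($\rho$ changes sign), when $\pi/6<\varphi<\pi/2$;
\item singular, when $\pi/2\le\varphi<\pi$.
\end{itemize}

\noindent\textbf{Remark 2}: The wavenumbers of \cite{YZ} are $k_j=A/(2\omega_j)$, and the root of the quartic used there is $2w_0/A$. For $k_1=k_2=k$ and $A>0$ we get $\tan^2\varphi=4k^2/A$. So $\varphi<\pi/6$ reduces to the condition $A>12k^2$ of that paper.

\subsection{Backgrounds on which all solutions are regular}
\begin{theorem}\label{T3}
(i) The solutions \eqref{sol} are nonsingular for all $D$ and $\Gamma$ if and only if
\begin{equation}\label{C}
\text{for every }w<0,\text{ all roots }z\text{ of }R(z)=R(w)\text{ are real.}
\end{equation}
If \eqref{C} fails, some single breather is singular.

(ii) Let $M\ge2$ and let the $\omega_j^2$ be distinct. The solutions \eqref{sol} are smooth for all $D$ and $\Gamma$ if and only if all $\sigma_j=-1$ and $\sum a_j^2/\omega_j^2\le1$.
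\end{theorem}
\begin{pf}
(i) Let $\zeta_*=\max_{w\le0}R(w)$. Under \eqref{C}, the open set $R(\HH)$ omits $(-\infty,\zeta_*]$. By Lemma \ref{L3}, $h=i\sqrt{R-\zeta_*}$ belongs to $\mathcal P_0$ and is congruent to a polynomial in $R$ modulo any $D$. It grows like $|w|^{1/2}$, so it is not rational. Theorem \ref{T2} applies.

If \eqref{C} fails, then $R(w)=R(z)$ for some $w<0$ and $z\in\HH$. Since $R$ is open, each $w_1\in\HH$ near $w$ has a partner $w_2$ near $z$ with $R(w_1)=R(w_2)$. For $w_1$ close enough to $w$ we have $\Theta>\pi$, and this breather is singular by Corollary \ref{C1}.

(ii) Under the stated conditions,
\[
h=\frac wR=\Big(1-\sum_j\frac{a_j^2}{\omega_j^2-w}\Big)^{-1}
\]
lies in $\mathcal P_1$, with $\beta=1$ in \eqref{P1}. Then $R=w/h$ is negative on $(-\infty,0)$ and omits $(-\infty,0]$ on $\HH$, so \eqref{C} holds. Suppose $\rho=0$ at some point. Applying \eqref{sq} to $\Psi_s$ gives $Q\in\mathcal K_1$ with $\lim wY=1$. Since $1/R$ is congruent to a polynomial in $R$, \eqref{pos} holds and gives $0\geq1$. So $\rho\ne0$, and $\rho>0$ as in Step 5 above.

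Conversely, suppose that some $\sigma_j=1$. For large $\zeta$ with $\arg\zeta=3\pi/4$, the equation $R(w)=\zeta$ has two roots in $\HH$ of the form
\begin{equation}\label{far}
w_1=\zeta+O(1),\qquad w_2=\omega_j^2-a_j^2\omega_j^2/\zeta+O(\zeta^{-2}).
\end{equation}
This breather has $\Theta>\pi/2$ and is not smooth.

Finally, let all $\sigma_j=-1$ and $R'(0)=1-\sum a_j^2/\omega_j^2<0$. Since $R''<0$ on the negative axis, $R'$ has a simple zero $w_c<0$. As $\deg R\geq3$, the equation $R(z)=R(w_c)$ has a root $z\neq w_c$ with $\Im z\ge0$. Choose $w_2\in\HH$ near $z$ with $R(w_2)\notin\RR$. One of the two roots of $R(w)=R(w_2)$ near $w_c$ lies in $\HH$. The resulting breather again has $\Theta>\pi/2$.
\end{pf}

\section{Rogue waves of the coupled focusing-defocusing equation}
Now let $M=2$, $\sigma_1=-\sigma_2=1$ and $\Delta=\omega_2^2-\omega_1^2$. We show that the rogue waves alone detect the failure of \eqref{C}.

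\begin{theorem}\label{T4}
(i) If $\Delta\le0$ or $\Delta\ge(a_1+a_2)^2$, every solution \eqref{sol} is nonsingular and bounded. This includes the rogue waves of every order, with arbitrary parameters.

(ii) Let $0<\Delta<(a_1+a_2)^2$, and suppose that $R'$ has a zero $w_0\in\HH$. Then some rogue wave is singular. The least order $N_*$ at which this happens satisfies $N_*\ge\pi/(2\arg w_0)$, and $N_*=1$ exactly when $\Re w_0\le0$.

(iii) If $\Delta\ne0$ and $R'$ has a zero in $\HH$, then some rogue wave is not smooth.
\end{theorem}

\begin{lemma}\label{L4}
Let $\Delta\neq0$ and $R'(w_0)=0$ with $w_0\in\HH$. Then $w_0$ is a simple zero, and $\zeta_0=R(w_0)\in\HH$. Let $h:\HH\to\HH$ be holomorphic and congruent to a polynomial in $R$ modulo $(w-w_0)^{2N}$. If $u\ne v$ lie in $\HH$ and $R(u)=R(v)=\zeta$, then $\zeta\in\HH$ and
\begin{equation}\label{schwarz}
\left|\frac{h(v)-h(u)}{h(v)-\overline{h(u)}}\right|\le2\left|\frac{\zeta-\zeta_0}{\zeta-\bar\zeta_0}\right|^{N+1/2}.
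\end{equation}
\end{lemma}
\begin{pf}
We count, with multiplicity, the roots in $\HH$ of the cubic equation $R(w)=z$. For real $z$ there is at most one. For nonreal $z$ no root is real, so the count is constant in each half-plane. For large imaginary $z$ the roots are approximately $z$, $\omega_1^2-a_1^2\omega_1^2/z$ and $\omega_2^2+a_2^2\omega_2^2/z$. The count is therefore two for $z\in\HH$ and one for $\bar z\in\HH$. It follows that $w_0$ is a simple zero of $R'$ and that $\zeta_0,\zeta\in\HH$.

Let $w_\pm(z)$ be the two roots in $\HH$ for $z\in\HH$, and put $F=(h-h(u))/(h-\overline{h(u)})$. The function
\[
X(z)=\big[F(w_+(z))-F(w_-(z))\big]^2
\]
is symmetric in the roots. So it is holomorphic on $\HH$, and $|X|\le4$. Near $\zeta_0$ the roots correspond to $\pm\epsilon$, where $\epsilon^2=z-\zeta_0$. The bracket is $O(\epsilon^{2N})$ by the congruence, and it is odd in $\epsilon$. Hence $X$ vanishes at $\zeta_0$ to order at least $2N+1$. The Schwarz lemma, together with $X(\zeta)=F(v)^2$, gives \eqref{schwarz}.
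\end{pf}

\begin{pf}[Proof of Theorem \ref{T4}]
For $w<0$ put $B_j=a_j^2\omega_j^2/(\omega_j^2-w)>0$. Then
\[
\frac{R(z)-R(w)}{z-w}=1-\frac{B_1}{z-\omega_1^2}+\frac{B_2}{z-\omega_2^2}.
\]
Over the denominator $(z-\omega_1^2)(z-\omega_2^2)$, the numerator is a quadratic in $z$ with discriminant
\[
\Big[\Delta-\big(\sqrt{B_1}+\sqrt{B_2}\big)^2\Big]\Big[\Delta-\big(\sqrt{B_1}-\sqrt{B_2}\big)^2\Big].
\]
As $w$ runs over $(-\infty,0)$, the quantity $(\sqrt{B_1}+\sqrt{B_2})^2$ increases through the interval $(0,(a_1+a_2)^2)$. If $\Delta$ lies outside this interval, the discriminant is never negative. If $\Delta$ lies inside, the discriminant is negative just after the first factor changes sign. So \eqref{C} fails exactly when $0<\Delta<(a_1+a_2)^2$. Theorems \ref{T2} and \ref{T3} now give (i).

For (ii), the proof of Theorem \ref{T3}(i) supplies pairs $u,v\in\HH$ with $R(u)=R(v)=\zeta$, where $u$ approaches a negative number and $v$ approaches a point of $\HH$. We can therefore fix a pair with
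\[
\kappa=\frac{\Im u}{\Im v}\,\sup_{\tau\geq0}\frac{|\tau-v|^2}{|\tau-u|^2}<1 .
\]
By \eqref{P0}, every $h\in\mathcal P_0$ satisfies $\Im h(u)\le\kappa\Im h(v)$. So the left side of \eqref{schwarz} is at least $(1-\kappa)/(1+\kappa)$. If all rogue waves of order at most $N$ are nonsingular, Theorem \ref{T2} and Lemma \ref{L4} give
\begin{equation}\label{bound}
\frac{1-\kappa}{1+\kappa}\le2\left|\frac{\zeta-\zeta_0}{\zeta-\bar\zeta_0}\right|^{N+1/2}.
\end{equation}
This fails for large $N$, and any $N$ for which it fails is an upper bound for $N_*$. The other claims in (ii) follow from \eqref{univ} and the first-order classification.

For (iii), use \eqref{far} to fix $u,v\in\HH$ with $R(u)=R(v)$, $\arg u>2\pi/3$ and $\arg v<\pi/6$. Suppose that all rogue waves of order at most $N$ are smooth. Take $h_1\in\mathcal P_1$ from Theorem \ref{T2}(c), and put $h=i\sqrt{h_1/w}$. By Lemma \ref{L3}, this $h$ satisfies the hypothesis of Lemma \ref{L4}. By \eqref{P1} we have $0<\arg h_1\le\pi-\arg w$ on $\HH$, so
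\[
\tfrac12(\pi-\arg w)<\arg h(w)\le\pi-\arg w .
\]
Thus $\arg h(u)<\pi/3$ and $\arg h(v)>5\pi/12$. The left side of \eqref{schwarz} is then at least $\sin(\pi/24)$, which is impossible for large $N$.
\end{pf}

\noindent\textbf{Remark 3}: Baseband instability does not guarantee a regular first-order rogue wave, in contrast with the defocusing coupled NLS equation \cite{Bar}. Take $\omega_1=1$, $\omega_2=2$, $a_1^2=160/21$ and $a_2^2=841/84$. Then
\[
R'(-1+2i)=1+\frac{20i}{21}-\frac{21+20i}{21}=0 .
\]
The plane wave is baseband unstable. However, $c=-1/4$, so $f$ vanishes on an ellipse.

\medskip\noindent\textbf{Remark 4}: Regularity up to a fixed order never suffices on all backgrounds. Given $N$, take $\omega_1=1$ and $0<a_1^2-a_2^2<1/(4N^2)$. As $\Delta\to0^+$, a zero $w_0$ of $R'$ tends to $1+i\sqrt{a_1^2-a_2^2}$ by Hurwitz's theorem. For small $\Delta>0$, \eqref{univ} shows that all rogue waves of order at most $N$ are global classical solutions. By Theorem \ref{T4}(ii), a rogue wave of higher order on the same background is singular.

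\section{Conclusions}
We have constructed Pfaffian breathers and rogue waves of arbitrary order for the multi-component CSP equation with arbitrary signs. Nonsingularity and smoothness of each family $\mathcal F(D)$ are equivalent to finite moment problems on a half-line. These problems were solved explicitly for a single breather and for the first-order rogue wave. For the coupled focusing-defocusing equation, on a background that carries rogue waves, all orders are nonsingular precisely when $\omega_2^2-\omega_1^2$ lies outside $(0,(a_1+a_2)^2)$.

The results concern the solutions \eqref{sol}. We have not shown that these exhaust the rational solutions of Eq.~\eqref{csp}. Inside the singular interval, we have also not determined which individual parameter values remain regular at orders $N\geq N_*$.

\end{document}
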